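\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbf H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\sd}{sd}

\title[Prescribed nerves and Pontryagin surfaces]{Reflection groups with prescribed nerves in optimal dimension, and Pontryagin surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

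\begin{abstract}
Let $d\geq3$. We prove that a finite complex of dimension at most three is PL homeomorphic to the nerve of a convex cocompact right-angled reflection group in $\Isom(\HH^{d+1})$ if and only if it PL embeds in $\Sp^d$. For each $d$, all the groups can be taken in one cocompact arithmetic lattice. The statement fails for complexes of dimension four. In particular, one lattice of $\Isom(\HH^5)$ contains such a group with nerve the Moore space $X_p$ for every $p\geq2$. Ma, Yoon and Zheng constructed groups with these nerves for $p\leq8$ and conjectured that they exist for all $p$. The limit sets have the dimension defect of the Pontryagin surfaces. We also show, contrary to statements in the literature, that for $p\geq3$ Pontryagin's inverse limit $\Pi_p$ itself is not the boundary of a hyperbolic group.
\end{abstract}

\maketitle

\section{Introduction}

In 1930 Pontryagin \cite{Pont} showed that dimension is not additive under products. He found two-dimensional compacta $\Pi_p$, indexed by the primes, with $\dim(\Pi_p\times\Pi_q)=3$ for $p\neq q$.

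His construction makes sense for any integer $p\geq2$. Let $M_p$ be the mapping cylinder of the connected $p$-fold cover of the circle; the source circle is its \emph{boundary} and the target circle is its \emph{core}. Put $Y_0=\Sp^2$. To obtain $Y_{n+1}$, triangulate $Y_n$ and replace each triangle by a copy of $M_p$ with the same boundary. There is a map $Y_{n+1}\to Y_n$ that collapses each new core to the barycenter of its triangle and is a homeomorphism over the complement of the barycenters. Throughout, $\Pi_p$ means the inverse limit of these maps, as in \cite{DLMR,MYZ}.

Let $X_p$ be the Moore space obtained by capping off the boundary of $M_p$ with a disk. Dranishnikov \cite{Dran97,Dran99} found Pontryagin's dimension defect in the boundaries of hyperbolic right-angled Coxeter groups with nerve $X_p$. Ma, Yoon and Zheng \cite[Theorem~1.3]{MYZ} realized such groups as convex cocompact reflection groups in $\Isom(\HH^5)$ for $2\leq p\leq8$, partly by certified computation, and conjectured that this can be done for all $p$ \cite[Conjecture~1.4]{MYZ}. Their conjecture is a case of a general problem.

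\begin{question}
For a given $n$, which polyhedra are nerves of convex cocompact right-angled reflection groups in $\Isom(\HH^n)$?
\end{question}

Here a right-angled reflection group is generated by the reflections in the facets of a finite-sided right-angled polyhedron, and its nerve is the flag complex recording which generators commute. We answer the question for polyhedra of dimension at most three. Let $\varphi=(1+\sqrt5)/2$, and let $\Delta_n<\Isom(\HH^n)$ be the cocompact arithmetic lattice of time-preserving automorphisms over $\ZZ[\varphi]$ of the form
\begin{equation}\label{eq:form}
 \langle x,y\rangle=-\varphi x_0y_0+x_1y_1+\dots+x_ny_n .
\end{equation}

\begin{thm}\label{thm:main}
Let $d\geq3$, and let $K$ be a finite simplicial complex of dimension at most three. The following are equivalent.
\begin{enumerate}
\item $K$ admits a PL embedding in $\Sp^d$.
\item $K$ is PL homeomorphic to the nerve of a convex cocompact right-angled reflection group in $\Isom(\HH^{d+1})$.
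\item $K$ is PL homeomorphic to the nerve of such a group contained in $\Delta_{d+1}$.
\end{enumerate}
\end{thm}

The bound on $\dim K$ cannot be raised, because no triangulation of $\Sp^4$ is the nerve of a hyperbolic right-angled Coxeter group \cite{JS}. By general position, every finite $3$-complex occurs, up to PL homeomorphism, in the single lattice $\Delta_8$. For Moore spaces we obtain the following.

\begin{thm}\label{thm:allp}
Let $p\geq2$ be any integer.
\begin{enumerate}
\item The lattice $\Delta_5$ contains a convex cocompact right-angled reflection group whose nerve triangulates $X_p$. Its limit set $\Lambda_p$ is a two-dimensional continuum without local cut points, and $\check H^2(\Lambda_p;\ZZ)\cong\ZZ/p$. For a field $F$, the cohomological dimension $\dim_F\Lambda_p$ is $2$ if $p=0$ in $F$, and $1$ otherwise. If $p,q\geq2$ are coprime, then $\dim(\Lambda_p\times\Lambda_q)=3$.
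\item The lattice $\Delta_6$ contains a convex cocompact right-angled reflection group whose nerve triangulates the suspension of $X_p$. Its limit set $\Lambda'_p$ satisfies $\dim\Lambda'_p=3$, $\dim_{\mathbb Q}\Lambda'_p\leq2$ and $\check H^3(\Lambda'_p;\ZZ)\cong\ZZ/p$.
\end{enumerate}
Both ambient dimensions are the least possible: $\Lambda_p$ does not embed in $\Sp^3$, and $\Lambda'_p$ does not embed in $\Sp^4$.
\end{thm}

This proves the existence statement in the conjecture of Ma, Yoon and Zheng. It also gives infinitely many homeomorphism types of connected limit sets without local cut points in $\partial\HH^5$, as they anticipated.

The conjecture goes on to say that the limit set is homeomorphic to $\Pi_p$. For $p=2$ this follows from \'Swi\k{a}tkowski's theorem on trees of manifolds \cite[Theorem~2]{Sw}. For every other $p$ it is false.

\begin{thm}\label{thm:notboundary}
Let $p\geq3$. Whatever triangulations are used to define it, $\Pi_p$ is homeomorphic neither to the boundary of a hyperbolic group nor to the limit set of a geometrically finite subgroup of any $\Isom(\HH^n)$.
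\end{thm}

A homeomorphism between the Coxeter boundary and $\Pi_p$ is asserted in \cite[Proposition~2.2]{MYZ} and \cite[\S2.3]{DLMR}, with reference to Dranishnikov. By Theorem~\ref{thm:notboundary}, for $p\geq3$ these boundaries are ``Pontryagin surfaces'' only in a broader sense, such as the dimension-theoretic one of Theorem~\ref{thm:allp}(1). The constructions of discrete groups in those papers are not affected.

The closest earlier result to Theorem~\ref{thm:main} is due to Douba, Lee, Marquis and Ruffoni \cite{DLMR}. They realize the Przytycki--\'Swi\k{a}tkowski subdivision \cite{PS} of a complex of dimension at most three with $n$ vertices inside a cocompact arithmetic lattice of $\Isom(\HH^n)$. For $X_p$ this gives $n=\lceil 3p/2\rceil+3$. We obtain the least possible ambient dimension but, unlike \cite{DLMR,MYZ}, we do not prescribe the triangulation. Like \cite{DLMR} and Douba's Gromov--Thurston polyhedra in $\HH^5$ \cite{Douba}, our construction rests on the right-angled $120$-cell. The lattices $\Delta_n$ were studied by Bugaenko \cite{Bug}. Our coverings by small balls are a form of the convex hull argument of Scott \cite{Scott} and Agol--Long--Reid \cite{ALR}, and our use of dual cells of simplicial maps follows Cohen \cite{Cohen}. No computer calculation is needed.

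\medskip
\noindent\textbf{Outline of the paper.}
Section~\ref{sec:prelim} describes a family of round balls in $\Sp^d$ whose boundaries are pairwise orthogonal or disjoint. Any intersection of these boundaries of dimension at most three is covered by arbitrarily small balls of the family. In Section~\ref{sec:main} we build $K$ one simplex at a time, each from balls much smaller than the preceding ones. Between these steps, auxiliary balls cut out the place for the next simplex. Sections~\ref{sec:allp} and~\ref{sec:not} prove Theorems~\ref{thm:allp} and~\ref{thm:notboundary}. The last section is independent of the others.

\section{Preliminaries}\label{sec:prelim}

Simplices are identified with their vertex sets, and the empty simplex belongs to every complex. We write $V(T)$ for the vertex set of $T$, $T[A]$ for the full subcomplex on $A\subset V(T)$, and $\sd T$ for the barycentric subdivision. Contractible and acyclic spaces are nonempty.

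\subsection{Hyperbolic space}

Fix $d\geq3$ and use the form \eqref{eq:form} with $n=d+1$ and standard basis $e_0,\dots,e_{d+1}$. Then $\HH^{d+1}=\{\langle x,x\rangle=-1,\ x_0>0\}$, and its boundary $\Sp^d$ is the space of future null rays. We fix a round metric on $\Sp^d$. A unit spacelike vector $\nu$ determines a wall $\nu^\perp\cap\HH^{d+1}$ and a closed round ball $\{\langle x,\nu\rangle\geq0\}$ in $\Sp^d$. For $\nu\neq\pm\nu'$, the two boundary spheres are orthogonal when $\langle\nu,\nu'\rangle=0$, and disjoint exactly when $|\langle\nu,\nu'\rangle|>1$. In the first case we also call the balls orthogonal. Disjoint balls have $\langle\nu,\nu'\rangle<-1$. We use three elementary facts.

\begin{itemize}
\item[(F1)] Pairwise orthogonal spheres can be moved by a M\"obius transformation to coordinate spheres $\{y_i=0\}$ of the unit sphere in $\RR^{d+1}$. A subset defined by some equations $y_i=0$ and at least one inequality $\pm y_j\geq0$, all with distinct indices, is called an \emph{orthant}. It is contractible.
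\item[(F2)] Two disjoint spheres cannot both be orthogonal to each of two other disjoint spheres. Their normals would span two orthogonal Lorentzian planes.
\item[(F3)] Let $C$ be a ball, and let $X$ be an intersection of balls whose boundaries are orthogonal to $\partial C$ or disjoint from $C$. Then $X\cap C$ is convex in the Klein model of $C$, so it is empty or contractible.
\end{itemize}

A \emph{pattern} is a finite family of closed round balls $B_s$, any two of which are orthogonal or disjoint. Its \emph{nerve} is the complex of pairwise orthogonal subfamilies. Write $\nu_s$ for the normal of $B_s$, and put $S_s=\partial B_s$ and $S_\sigma=\bigcap_{s\in\sigma}S_s$, with $S_\emptyset=\Sp^d$.

\begin{lemma}\label{lem:pattern}
Let $\sigma$ be a simplex of the nerve $Z$ of a pattern.
\begin{enumerate}
\item Some $y\in\HH^{d+1}$ has $\langle y,\nu_s\rangle=0$ for $s\in\sigma$ and $\langle y,\nu_s\rangle<0$ for $s\notin\sigma$.
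\item For $s\in\sigma$, some point of $S_{\sigma\sm s}\cap\Int B_s$ lies in no $B_t$ with $t\notin\sigma$.
\item If the interiors of the balls cover $S_\sigma$, then $\lk(\sigma,Z)$ is a PL sphere of dimension $d-\#\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Orthogonal projection to the wall of $\nu_s$ preserves the sign of $\langle\cdot,\nu_t\rangle$ if $B_t$ is orthogonal to $B_s$. It makes this sign negative if $B_t$ is disjoint from $B_s$. Start at any point and, for each $s$ in turn, project to the wall of $\nu_s$ and move slightly to its negative side. The result satisfies all the strict inequalities. Projecting it successively to the walls of $\sigma$ proves (1). The null vector $y+\nu_s$ proves (2).

In (3), the face belonging to $\sigma$ of the polyhedron $\bigcap_s\{\langle x,\nu_s\rangle\leq0\}$ has no ideal point, so it is compact. By (1) it is a simple polytope of dimension $d+1-\#\sigma$ whose boundary is dual to $\lk(\sigma,Z)$.
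\end{proof}

\subsection{Root balls}

Consider the vectors
\[
 r=\varphi^{-1}e_0+\varphi e_1,\qquad e_2-e_1,\ \dots,\ e_{d+1}-e_d,\qquad -e_{d+1}.
\]
We have $\langle r,r\rangle=2$ and $\langle r,e_2-e_1\rangle=-\varphi=-2\cos(\pi/5)$. These vectors are the outer normals of a Coxeter polyhedron with linear diagram $[5,3,\dots,3,4]$; an interior point is given by $x_0=1$ and small $x_1>\dots>x_{d+1}>0$. Its reflection group $G$ lies in $\Delta_{d+1}$ and contains all signed permutations of $e_1,\dots,e_{d+1}$. A \emph{root} is a vector in the orbit $Ge_{d+1}$. The corresponding balls and spheres are \emph{root balls} and \emph{root spheres}. Since $G$ is discrete, only finitely many root spheres have diameter greater than a given positive number.

\begin{lemma}\label{lem:roots}
\leavevmode
\begin{enumerate}
\item Distinct root spheres are orthogonal or disjoint.
\item Let $S$ be the intersection of at least $d-3$ pairwise orthogonal root spheres. Every point of $S$ is interior to root balls of arbitrarily small diameter.
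\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\nu\neq\pm\nu'$ be roots and $a=\langle\nu,\nu'\rangle\in\ZZ[\varphi]$. The Galois conjugate of \eqref{eq:form} is positive definite, so the conjugate $\bar a$ satisfies $|\bar a|<1$. As $a\bar a\in\ZZ$, either $a=0$ or $|a|>1$.

(2) The walls of the given roots have a common point, which we move into the fundamental polyhedron by an element of $G$. Its stabilizer is a finite standard parabolic subgroup. Each of our reflections is conjugate in this subgroup to a simple reflection. This must be the last one, because the other simple normals have norm $2$ and $\sqrt2\notin\mathbb Q(\sqrt5)$. The irreducible factor containing the last simple reflection does not involve $r$, since $G$ is infinite, so it consists of signed permutations. Hence our roots are among the $\pm e_i$. After a permutation, $S$ lies in the boundary of $\HH^4=\{x_i=0\text{ for }i\geq5\}$.

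The reflections in $r,\ e_2-e_1,\ e_3-e_2,\ e_4-e_3,\ e_4$ belong to $G$ and act on $\HH^4$ as the cocompact simplex group $[5,3,3,4]$. The translates of the wall of $e_4$ under this group cut $\HH^4$ into compact right-angled $120$-cells. A ray from an interior point of a cell to $\xi\in S$ therefore crosses infinitely many of these walls. The balls on their far sides contain $\xi$ in their interiors, and their diameters tend to zero.
\end{proof}

\subsection{Dual cells and their models}

Let $T$ be a PL triangulation of the $d$-sphere. The dual cell $D(\tau,T)$ of a nonempty simplex $\tau$ is the order complex of $\{\tau'\in T:\tau'\supset\tau\}$. It is a PL ball of dimension $d-\dim\tau$. Call $\tau$ \emph{large} if $\dim\tau\geq d-3$, that is, if its dual cell has dimension at most three. A \emph{filter} is a nonempty set $\cM$ of large simplices such that every simplex containing a member of $\cM$ belongs to $\cM$.

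\begin{definition}
Let $L$ be a finite complex, and let $c$ be an inclusion-reversing map from its nonempty simplices to a filter $\cM$. For any $\tau\in T$ put
\[
 L_\tau=\{\sigma\in L:\ \sigma=\emptyset\text{ or }\tau\subset c(\sigma)\}.
\]
We call $L$ a \emph{model} of $\cM$, with \emph{carrier} $c$, if for each $\tau\in\cM$ the complex $L_\tau$ is a PL ball of dimension $d-\dim\tau$ whose interior simplices are those with $c(\sigma)=\tau$. We then define
\[
 T(\cM,L)=\{\tau\cup\sigma:\ \tau\in T\sm\cM,\ \sigma\in L_\tau\}.
\]
\end{definition}

The \emph{standard model} is the order complex of $\cM$, the carrier of a chain being its least element. Its balls are the dual cells.

\begin{lemma}\label{lem:model}
Every model of $\cM$ is PL homeomorphic to the standard model by a map matching the subcomplexes $L_\tau$ for all $\tau\in T$. The complex $T(\cM,L)$ is a PL $d$-sphere.
\end{lemma}

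\begin{proof}
The balls $L_\tau$, $\tau\in\cM$, have disjoint interiors, and $\partial L_\tau=\bigcup_{\tau'\supsetneq\tau}L_{\tau'}$. So the homeomorphism can be built ball by ball, in order of increasing dimension, by coning. Every other $L_\tau$ is a union of these balls. Joining the homeomorphism with the identity of $T\sm\cM$ reduces the last assertion to the standard model. In that case $T(\cM,L)$ is obtained from $T$ by stellar subdivision at the members of $\cM$, in order of decreasing dimension.
\end{proof}

A PL map of compact polyhedra is \emph{contractible} if all its point inverses are contractible. Such a map is a homotopy equivalence \cite{Smale}. If $f$ is simplicial, its fiber over an interior point of a simplex $\tau$ is a polyhedral complex with cells
\begin{equation}\label{eq:fiber}
 \prod_{v\in\tau}\bigl|\eta\cap f^{-1}(v)\bigr|,\qquad f(\eta)=\tau .
\end{equation}
We call it the \emph{fiber over $\tau$}. It is homeomorphic to the order complex of $\{\eta:f(\eta)=\tau\}$. For the basic PL topology used below, see \cite{RS}.

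\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Ordered covers}

An \emph{ordered cover} is a list $B_1,\dots,B_m$ in which $B_m=\Sp^d$ and the other terms are root balls with distinct boundary spheres $S_1,\dots,S_{m-1}$. Put
\[
 R_v=B_v\sm\bigcup_{u<v}\Int B_u,\qquad R_\tau=\bigcap_{v\in\tau}R_v .
\]
If $w$ is the last element of $\tau$ and $\tau_0=\tau\sm w$, then
\begin{equation}\label{eq:R}
 R_\tau=(S_{\tau_0}\cap B_w)\sm\bigcup_{u<w}\Int B_u .
\end{equation}
The \emph{nerve} of the cover is $\Theta=\{\tau:R_\tau\neq\emptyset\}$. The cover is \emph{good} if $\Theta$ is a PL $d$-sphere and $R_\tau$ is acyclic for every nonempty $\tau\in\Theta$. All the sets involved are compact and semialgebraic, so Mayer--Vietoris sequences and the nerve theorem apply to them.

For example, list the balls of $e_1,\dots,e_{d+1}$, followed by $\Sp^d$. Then $R_\tau$ is an orthant for every proper nonempty set of indices, and is empty for the full set. This cover is good, and its nerve is the boundary of a $(d+1)$-simplex.

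An \emph{initial pattern} is an initial segment $A$ of $\{1,\dots,m-1\}$, possibly empty, whose balls form a pattern. Formula \eqref{eq:R}, Lemma~\ref{lem:pattern}(2), and (F3) applied to $C=B_w$ give the following.

\begin{lemma}\label{lem:initial}
Let $A$ be an initial pattern and $\emptyset\neq\tau\subset A$. Then $R_\tau$ is contractible if the balls of $\tau$ are pairwise orthogonal, and empty otherwise. In particular, $\Theta[A]$ is the nerve of the pattern.\qed
\end{lemma}

The next proposition contains all the geometry of the construction.

\begin{prop}\label{prop:insert}
Consider a good cover with nerve $\Theta$ and initial pattern $A$. Let $\cM$ be a filter in $\Theta$ with no member contained in $A$. There is a pattern of root balls whose nerve $L$ is a model of $\cM$, and whose insertion directly after $A$ produces a good cover with nerve $\Theta(\cM,L)$ and initial pattern $A\cup V(L)$.
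\end{prop}

\begin{proof}
Call $S_1,\dots,S_{m-1}$ the \emph{old spheres}, and call both closed balls bounded by an old sphere \emph{old balls}. Each $R_\tau$ is an intersection of old balls.

\smallskip
\emph{Step 1: the new balls.}
Choose $\varepsilon>0$ so small that a ball of diameter less than $\varepsilon$ is smaller than a hemisphere and contains no old sphere, and that disjoint old spheres are more than $2\varepsilon$ apart. Among the root balls of diameter less than $\varepsilon$, let $\cC$ be the set of those that are maximal under inclusion. Every root ball of diameter less than $\varepsilon$ lies in a member of $\cC$. By Lemma~\ref{lem:roots}(1), two members of $\cC$ are orthogonal or disjoint, and a member that meets an old sphere is orthogonal to it.

Let $\tau\in\cM$. By Lemma~\ref{lem:roots}(2) and compactness, $S_{\tau_0}$ is covered by the interiors of finitely many members of $\cC$, each of which meets $S_{\tau_0}$. No further member $C$ meets $S_{\tau_0}$. Otherwise $C$, this finite family and the $B_u$ with $u\in\tau_0$ would form a pattern, and Lemma~\ref{lem:pattern}(2) would give an uncovered point of $S_{\tau_0}$.

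Thus only finitely many members of $\cC$ meet $\bigcup_{\tau\in\cM}R_\tau$. These are the new balls, and $L$ is their nerve.

\smallskip
\emph{Step 2: the carrier.}
For $C_s\in\cC$, let $I(s)$ be the set of indices of the old spheres meeting $C_s$. By the choice of $\varepsilon$ these spheres are pairwise orthogonal, so by (F1) some $x_s\in\Int C_s$ lies on all of them. Consequently
\begin{equation}\label{eq:center}
 \text{every old ball that meets $C_s$ contains $x_s$.}
\end{equation}
Put $c(s)=\{v:x_s\in R_v\}\in\Theta$. By \eqref{eq:center}, $C_s$ meets $R_\tau$ if and only if $\tau\subset c(s)$. In particular, $c(s)\in\cM$ for $s\in V(L)$.

If $C_s$ and $C_t$ are orthogonal, then $I(s)$ and $I(t)$ are nested. Indeed, for $u\in I(s)\sm I(t)$ and $u'\in I(t)\sm I(s)$, the spheres $S_u$ and $S_{u'}$ would be within $2\varepsilon$ of each other, hence orthogonal. The disjoint pairs $S_u,\partial C_t$ and $S_{u'},\partial C_s$ would then contradict (F2). Moreover, if $I(s)\subset I(t)$, then every old ball containing $x_s$ meets $C_t$, so $c(s)\subset c(t)$ by \eqref{eq:center}.

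For a nonempty $\sigma\in L$, choose $s\in\sigma$ with $I(s)$ smallest, and put
\[
 c(\sigma)=c(s)=\bigcap_{t\in\sigma}c(t)\in\cM .
\]
Then $L_\tau$ is the full subcomplex on the new balls that meet $R_\tau$.

\smallskip
\emph{Step 3: the local picture.}
Let $\tau\in\Theta$ and $\sigma\in L_\tau$ be nonempty, with $s$ as above and $w,\tau_0$ as in \eqref{eq:R}. The spheres indexed by $I(s)\cup\sigma$ are pairwise orthogonal, and $\tau_0\subset I(s)$. Put
\[
 U=\{u\in I(s)\sm\tau_0:\ u\leq w\}.
\]
By \eqref{eq:R}, inside $C_s$ the set $R_\tau$ is the part of $S_{\tau_0}$ lying on a prescribed closed side of each $S_u$, $u\in U$. We claim that
\begin{equation}\label{eq:U}
 U=\emptyset\iff c(\sigma)=\tau .
\end{equation}
If $w'$ is the first index with $x_s\in\Int B_{w'}$, then
\begin{equation}\label{eq:cs}
 c(s)=\{u\in I(s):u<w'\}\cup\{w'\},
\end{equation}
so $w\leq w'$. If $w<w'$, then $w\in U$ and $w'\in c(s)\sm\tau$. If $w=w'$, then $U=c(s)\sm\tau$. This proves \eqref{eq:U}.

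\smallskip
\emph{Step 4: $L$ is a model.}
Let $\tau\in\cM$ and $k=d-\dim\tau=\dim S_{\tau_0}\leq3$. The sets $R_\tau\cap C_t$ cover $R_\tau$. Their intersection over a nonempty set $\sigma$ is an orthant if $\sigma\in L_\tau$, by Step~3, and is empty otherwise. Hence $L_\tau$ is homotopy equivalent to $R_\tau$, and so is acyclic. It is a subcomplex of the nerve $Z$ of all members of $\cC$ meeting $S_{\tau_0}$. By Lemma~\ref{lem:pattern}(3), $Z$ is a PL $k$-sphere.

Fix a nonempty $\sigma\in L_\tau$. For $u\in U$, let $O_u$ be the old ball bounded by $S_u$ on the side opposite to the prescribed one. A vertex $t$ of $\lk(\sigma,Z)$ lies outside $L_\tau$ exactly when $C_t\subset\Int O_u$ for some $u\in U$. Indeed, if there is no such $u$, then $C_t$ meets every old ball occurring in \eqref{eq:R}, since those not indexed by $\tau_0\cup U$ contain $C_s$. In that case $x_t\in R_\tau$ by \eqref{eq:center}.

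It follows that the balls
\[
 B_u\ (u\in\tau_0),\qquad C_t\ (t\in\sigma),\qquad O_u\ (u\in U),\qquad C_t\ \bigl(t\in V(\lk(\sigma,L_\tau))\bigr)
\]
form a pattern whose interiors cover $S_{\tau_0}\cap S_\sigma$, where $S_\sigma=\bigcap_{t\in\sigma}\partial C_t$. By Lemma~\ref{lem:pattern}(3), the nerve of the last two families is a flag PL sphere of dimension $k-\#\sigma\leq2$. Deleting the vertices of the simplex $U$ from it leaves $\lk(\sigma,L_\tau)$.

Deleting the vertices of a nonempty simplex from a flag PL $j$-sphere, $j\leq2$, leaves a $j$-ball. Indeed, what remains is a deformation retract of the complement of the simplex, hence contractible, and by induction on $j$ its vertex links are $(j-1)$-spheres or $(j-1)$-balls.

Therefore $L_\tau$ is a PL $k$-manifold, and by \eqref{eq:U} its interior simplices are those with carrier $\tau$. A compact acyclic PL $k$-manifold in a $k$-sphere is a ball for $k\leq3$; for $k=3$ its boundary is a $2$-sphere and Alexander's Schoenflies theorem applies. So $L$ is a model of $\cM$.

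\smallskip
\emph{Step 5: the new cover.}
Let $s\in V(L)$ and $a\in A$. Since $c(s)\not\subset A$, the index $w'$ in \eqref{eq:cs} comes after $A$. So either $a\in c(s)$ and $C_s$ is orthogonal to $B_a$, or $a\notin c(s)$ and $C_s$ is disjoint from $B_a$. Hence $A\cup V(L)$ is a pattern.

Insert the new balls directly after $A$, in any order. Write $R'_{\tau\cup\sigma}$ for the new intersections, where $\tau$ consists of old indices and $\sigma\subset V(L)$. If $\tau\subset A$, Lemma~\ref{lem:initial} shows that $R'_{\tau\cup\sigma}$ is contractible when $\tau\cup\sigma$ is a nonempty simplex of $\Theta(\cM,L)$, and is empty when it is not a simplex.

Now fix $\tau\not\subset A$. For disjoint sets $\sigma,E\subset V(L)$ put
\[
 X(\sigma,E)=(R_\tau\cap S_\sigma)\sm\bigcup_{t\in E}\Int C_t .
\]
Then $R'_{\tau\cup\sigma}=X(\sigma,V(L)\sm\sigma)$. This is empty if $\tau\notin\Theta$, if $\tau\in\cM$, or if $\sigma\notin L_\tau$. It remains to prove that, for $\tau\in\Theta\sm\cM$, the set $X(\sigma,E)$ is acyclic for all $\sigma\in L_\tau$. We use induction on $\#E$.

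The set $X(\emptyset,\emptyset)=R_\tau$ is acyclic by hypothesis. If $\sigma\neq\emptyset$, then $c(\sigma)\neq\tau$, so $X(\sigma,\emptyset)$ is an orthant by \eqref{eq:U}. For $t\notin\sigma\cup E$ we have
\[
 X(\sigma,E)=X(\sigma,E\cup t)\cup\bigl(X(\sigma,E)\cap C_t\bigr),
\]
and the two pieces meet in $X(\sigma\cup t,E)$. If $\sigma\cup t\notin L_\tau$, the second piece is empty. Otherwise the intersection is acyclic by induction, and the second piece is contractible by (F3). In both cases $X(\sigma,E\cup t)$ is acyclic, in the latter by Mayer--Vietoris.
\end{proof}

\subsection{Attainable triangulations}

We have no control over the model $L$ in Proposition~\ref{prop:insert}. To regain control we merge regions of the cover, and keep track only of dual cells of dimension at most three. From now on, a \emph{pair} $(T,A)$ consists of a PL triangulation of the $d$-sphere and a set of its vertices.

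\begin{definition}
A pair $(T',A)$ \emph{dominates} $(T,A)$ if there are a subcomplex $N\subset T'$ and a simplicial map $f\colon N\to T$ such that:
\begin{itemize}
\item[(D1)] $T'[A]=N[A]=T[A]$, and $f$ fixes $A$ pointwise and maps no other vertex into $A$;
\item[(D2)] the fiber of $f$ over each large simplex is contractible;
\item[(D3)] if $\eta\in N$ and $f(\eta)$ is large, then every simplex of $T'$ containing $\eta$ lies in $N$.
\end{itemize}
We call $(T,A)$ \emph{attainable} if it is dominated by $(\Theta,A)$ for some good cover with nerve $\Theta$ and initial pattern indexed by $A$.
\end{definition}

If $(T,A)$ is attainable, then $T[A]$ is the nerve of a pattern of root balls, by (D1) and Lemma~\ref{lem:initial}.

Domination is transitive. Given $f$ as above and a second such map $g$ defined on $N_1\subset T$, use $g\circ f$ on $f^{-1}(N_1)$. Conditions (D1) and (D3) are immediate. A fiber of $g$ over a large simplex lies in the union of the interiors of large simplices, so $f$ is a contractible map over it. This gives (D2).

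The next lemma is a local version of Cohen's description of the dual cells of a simplicial map \cite{Cohen}.

\begin{lemma}\label{lem:block}
Let $f\colon N\to T$, with $N\subset T'$, satisfy \textup{(D2)} and \textup{(D3)}, and let $\tau\in T$ be large. The order complex $D(\tau,f)$ of $\{\eta\in N:f(\eta)\supset\tau\}$ is a PL ball of dimension $d-\dim\tau$, with boundary $\bigcup_{\tau'\supsetneq\tau}D(\tau',f)$.
\end{lemma}

\begin{proof}
Consider a chain $\eta_0\subsetneq\dots\subsetneq\eta_j$ in $D(\tau,f)$. By (D3), its link is the join of two complexes. The first is its link in $D(\eta_0,T')$, a sphere of dimension $d-\#\eta_0-j$. The second is the order complex of $\{\eta\subsetneq\eta_0:f(\eta)\supset\tau\}$. Taking complements in $\eta_0$ identifies the second with the barycentric subdivision of the join of the simplex $\eta_0\sm f^{-1}(\tau)$ and the spheres $\partial(\eta_0\cap f^{-1}(v))$, $v\in\tau$. This join has dimension $\#\eta_0-\#\tau-1$. It is a sphere if $f(\eta_0)=\tau$, and a ball otherwise. So $D(\tau,f)$ is a PL manifold with the stated dimension and boundary.

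The order-preserving map $\eta\mapsto\eta\cap f^{-1}(\tau)$ deformation retracts $D(\tau,f)$ onto the order complex of $\{\eta:f(\eta)=\tau\}$, which is contractible by (D2). A compact contractible PL manifold of dimension at most three is a ball. In dimension three this is Perelman's theorem, the Poincar\'e conjecture \cite{MT}.
\end{proof}

\begin{prop}\label{prop:move}
Let $(T,A)$ be attainable, and let $\cN$ be a filter in $T$ with no member contained in $A$. There is a model $L$ of $\cN$ such that both $(T(\cN,L),A)$ and $(T(\cN,L),A\cup V(L))$ are attainable.
\end{prop}

\begin{proof}
Take $\Theta$, $N$ and $f$ from the definition. By (D1)--(D3), the set $\cM=\{\eta\in N:f(\eta)\in\cN\}$ is a filter in $\Theta$ with no member contained in $A$. Proposition~\ref{prop:insert} supplies a model $L$ of $\cM$, with carrier $c$, and a good cover with nerve $\Theta(\cM,L)$. For $\tau\in\cN$, the homeomorphism of Lemma~\ref{lem:model} takes $\{\sigma:f(c(\sigma))\supset\tau\}$ onto $D(\tau,f)$. By Lemma~\ref{lem:block}, $L$ is therefore also a model of $\cN$, with carrier $f\circ c$.

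Let $N'=\{\eta\cup\sigma\in\Theta(\cM,L):\eta\in N\}$, and define $f'\colon N'\to T(\cN,L)$ by $f'(\eta\cup\sigma)=f(\eta)\cup\sigma$.

For $\alpha\subset A$ we have $\alpha\subset c(\sigma)$ if and only if $\alpha\subset f(c(\sigma))$. This gives (D1) for $A\cup V(L)$, and hence also for $A$.

Over a simplex $\tau\in T\sm\cN$, the fibers of $f'$ and $f$ agree. If $\sigma\neq\emptyset$, the simplices mapping onto $\tau\cup\sigma$ are the $\eta\cup\sigma$ with $\eta\subset c(\sigma)$ and $f(\eta)=\tau$. Among them there is a greatest one, with $\eta=c(\sigma)\cap f^{-1}(\tau)$, so the fiber is a single cell \eqref{eq:fiber}. This gives (D2).

Every simplex $\eta\cup\sigma$ of $\Theta(\cM,L)$ with $\sigma\neq\emptyset$ lies in $N'$, because $\eta\subset c(\sigma)\in N$. So (D3) for $f'$ follows from (D3) for $f$.
\end{proof}

Although only large simplices occur in filters, we can now subdivide at simplices of every dimension.

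\begin{lemma}\label{lem:stellar}
Let $(T,A)$ be attainable, and let $T_\rho$ be the stellar subdivision of $T$ at a nonempty simplex $\rho$ disjoint from $A$. Then $(T_\rho,A)$ is attainable.
\end{lemma}

\begin{proof}
Write $x$ for the new vertex. The simplices of $T_\rho$ are the $\tau\in T$ with $\tau\not\supset\rho$, and the $\tau\cup x$ with $\tau\not\supset\rho$ and $\tau\cup\rho\in T$. Apply Proposition~\ref{prop:move} to the filter $\cN$ of large simplices containing $\rho$. It suffices to show that $(T(\cN,L),A)$ dominates $(T_\rho,A)$.

Let $N_1=\{\tau\cup\sigma\in T(\cN,L):\tau\not\supset\rho\}$, and let $g\colon N_1\to T_\rho$ send $V(L)$ to $x$ and fix the other vertices. Condition (D1) is clear. The fiber over $\tau$ is a point, and the fiber over $\tau\cup x$ is $|L_\tau|$. If $\tau\cup x$ is large, then so is $\tau\cup\rho$, and $L_\tau=L_{\tau\cup\rho}$ is a ball. This gives (D2).

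If $\tau\cup\sigma\in N_1$ has large image, then $\tau\cup\rho$ has at least $d-2$ elements. A simplex $\tau'\cup\sigma'$ of $T(\cN,L)$ containing $\tau\cup\sigma$ cannot then have $\tau'\supset\rho$, since $\tau'$ would belong to $\cN$. This gives (D3).
\end{proof}

For a pair $(T,A)$, put $Q=T[V(T)\sm A]$ and $Q_\alpha=\{\beta\in Q:\alpha\cup\beta\in T\}$, so that
\begin{equation}\label{eq:join}
 T=\bigcup_{\alpha\in T[A]}\alpha*Q_\alpha .
\end{equation}
We call $Q$ the \emph{outer complex}. Through \eqref{eq:join}, a subdivision of $Q$ determines a subdivision of $T$. By Lemma~\ref{lem:stellar}, stellar subdivisions of $Q$ preserve attainability, and hence so do derived subdivisions.

\begin{prop}\label{prop:PL}
Let $(T,A)$ and $(T^1,A)$ be pairs with $T[A]=T^1[A]$ and outer complexes $Q$ and $Q^1$. Suppose that a PL map $g\colon|Q|\to|Q^1|$ restricts to a contractible map $|Q_\alpha|\to|Q^1_\alpha|$ for every $\alpha\in T[A]$. If $(T,A)$ is attainable, then so is $(T^1,A)$.
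\end{prop}

\begin{proof}
\emph{Case 1: $g$ is simplicial.}
Extend $g$ by the identity on $A$ to a simplicial map $T\to T^1$. Its fiber over $\alpha\cup\beta$ is a point if $\beta=\emptyset$, and otherwise is the fiber of $g|_{Q_\alpha}$ over $\beta$. So $(T,A)$ dominates $(T^1,A)$, with $N=T$.

\smallskip
\emph{Case 2: $Q$ subdivides $Q^1$ and $g$ is the identity.}
We may pass from $Q$ to $\sd Q$. We then apply Case~1 to a simplicial map $\sd Q\to\sd Q^1$, and to a sequence of simplicial maps leading from $\sd Q^1$ to $Q^1$. Over any subcomplex of $Q^1$, each of these maps restricts to a map of the same kind or to the identity. So it is enough to check that the maps themselves are contractible.

The first map sends a simplex of $Q$ to the smallest simplex of $Q^1$ containing it. For a chain $\gamma_0\subsetneq\dots\subsetneq\gamma_j$ in $Q^1$, let $P_i$ be the poset of interior simplices of the subdivided $\gamma_i$. The fiber $F_j$ over the chain consists of the points of $|P_0|\times\dots\times|P_j|$ whose supports together form a chain. The order complex of the interior simplices of a PL ball is a deformation retract of its interior, so $F_0=|P_0|$ is contractible.

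A point inverse of the projection $F_j\to F_{j-1}$ is the order complex of $\{\eta'\in P_j:\eta'\supset\eta\}$ for some $\eta\in P_{j-1}$. This is the poset of interior simplices of the link of $\eta$ in the subdivided $\gamma_j$. That link is a ball, because $\eta$ lies in $\partial\gamma_j$. So the projection is a contractible map, and $F_j$ is contractible by induction.

To pass from $\sd Q^1$ to $Q^1$, undo the stellar subdivisions one at a time, sending the new vertex $x$ to a vertex $v$ of the subdivided simplex. If $v\notin\tau$, only $\tau$ maps onto $\tau$. If $v\in\tau$, the simplices mapping onto $\tau$ are either exactly one, or all three, of $\tau$, $(\tau\sm v)\cup x$ and $\tau\cup x$. Each fiber is therefore a point or an arc.

\smallskip
\emph{The general case.}
Choose subdivisions $\hat Q$ and $\hat Q^1$ for which $g$ is simplicial. Some iterated derived subdivision $Q^{(r)}$ of $Q$, not necessarily barycentric, subdivides $\hat Q$ \cite[Chapter~1, Lemma~4]{Zeeman}. Attainability passes from $Q$ to $Q^{(r)}$ by Lemma~\ref{lem:stellar}, then to $\hat Q$ by Case~2, to $\hat Q^1$ by Case~1, and to $Q^1$ by Case~2.
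\end{proof}

\subsection{Adding one simplex at a time}

\begin{prop}\label{prop:realize}
Let $K$ be a subcomplex of dimension at most three of a PL triangulation $\Sigma$ of $\Sp^d$. Then $K$ is PL homeomorphic to the nerve of a pattern of root balls.
\end{prop}

\begin{proof}
By a \emph{retriangulation} of a subcomplex $K_0\subset K$ we mean a complex $J$ with a PL homeomorphism $|J|\to|K_0|$ under which each simplex of $K_0$ is the image of a subcomplex. For $\alpha\in J$, let $\gamma(\alpha)$ be the smallest simplex of $K_0$ containing its image, with $\gamma(\emptyset)=\emptyset$. Let $Q$ be the order complex of $\Sigma\sm K_0$, let $Q_\alpha$ be that of $\{\gamma\in\Sigma\sm K_0:\gamma\supset\gamma(\alpha)\}$, and put
\[
 T_J=\bigcup_{\alpha\in J}\alpha*Q_\alpha .
\]
For $J=K_0$ this is the derived subdivision of $\Sigma$ relative to $K_0$. Taking joins shows that $T_J$ is a PL $d$-sphere for every $J$. Also $T_J[V(J)]=J$. It therefore suffices to prove, by induction on the number of simplices, that each $K_0$ has a retriangulation $J$ with $(T_J,V(J))$ attainable.

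If $K_0=\{\emptyset\}$, then $T_J=\sd\Sigma$. The boundary of the $(d+1)$-simplex is the nerve of a good cover, so Proposition~\ref{prop:PL} applies with $A=\emptyset$ and $g$ a PL homeomorphism.

Suppose that $J$ has been found for $K_0$, and put $A=V(J)$. Let $\delta\in K\sm K_0$ be a $k$-simplex whose proper faces lie in $K_0$. Let $J_\delta=\{\alpha\in J:\gamma(\alpha)\subset\delta\}$, which triangulates $\partial\delta$, and let $D=D(\delta,\Sigma)$, a $(d-k)$-ball. Write $Q^-$ and $Q^-_\alpha$ for the complexes obtained from $Q$ and $Q_\alpha$ by deleting the vertex $\delta$. As $\delta$ is minimal in $\Sigma\sm K_0$,
\[
 Q=Q^-\cup D,\qquad Q^-\cap D=\partial D,\qquad
 Q_\alpha=\begin{cases}Q_\alpha^-\cup D,&\alpha\in J_\delta,\\ Q^-_\alpha,&\alpha\in J\sm J_\delta.\end{cases}
\]

Subdivide $Q$ barycentrically until some $(d-k)$-simplex $\rho$ lies in the interior of $D$, keeping the same names for the subdivided complexes. The resulting pair $(T,A)$ is attainable, and $\lk(\rho,T)=J_\delta$. Since $k\leq3$, the simplex $\rho$ is large. Apply Proposition~\ref{prop:move} to the filter $\cN=\{\rho\cup\alpha:\alpha\in J_\delta\}$. We obtain an attainable pair
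\[
 (T',A')=\bigl(T(\cN,L),\,A\cup V(L)\bigr).
\]
The complex $T'$ is obtained from $T$ by replacing $\rho*J_\delta$ with $\partial\rho*E$, where
\[
 E=\bigcup_{\alpha\in J_\delta}\alpha*L_\alpha .
\]
For the standard model of $\cN$, this $E$ would be the derived subdivision of the cone over $J_\delta$ relative to its base. By Lemma~\ref{lem:model}, $E$ is in any case PL homeomorphic to that cone by a map fixing $J_\delta$. Hence $J'=T'[A']=J\cup E$ is a retriangulation of $K_0\cup\{\delta\}$, with $\gamma(\alpha)=\delta$ for $\alpha\in J'\sm J$.

It remains to compare $T'$ with $T_{J'}$. Their outer complexes are $Q\sm\{\rho\}$ and $Q^-$, and the subcomplexes belonging to a simplex $\alpha\in J'$ are as follows.
\[
\begin{array}{c|ccc}
 &\alpha\in J\sm J_\delta&\alpha\in J_\delta&\alpha\in J'\sm J\\ \hline
 T'&Q^-_\alpha&Q^-_\alpha\cup(D\sm\{\rho\})&\partial\rho\\
 T_{J'}&Q^-_\alpha&Q^-_\alpha&\partial D
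\end{array}
\]
By the PL annulus theorem \cite[Chapter~3]{RS}, $D\sm\{\rho\}$ is PL homeomorphic to $\partial D\times[0,1]$, with ends $\partial D$ and $\partial\rho$. (It is empty if $k=d$.) Project this annulus onto $\partial D$ and extend by the identity of $Q^-$. In each column of the table, the resulting PL map takes the upper space onto the lower one, with points and arcs as point inverses. By Proposition~\ref{prop:PL}, $(T_{J'},A')$ is attainable.
\end{proof}

\subsection{Discreteness and faithfulness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). After subdivision, $K$ is a subcomplex of a PL triangulation of $\Sp^d$. Proposition~\ref{prop:realize} gives a pattern of root balls whose nerve $J$ is PL homeomorphic to $K$. By Lemma~\ref{lem:pattern}(1), the polyhedron $\bigcap_s\{\langle x,\nu_s\rangle\leq0\}$ has nonempty interior and one facet for each vertex of $J$. Two facets meet at a right angle if the vertices are adjacent, and lie in hyperparallel walls otherwise. By Poincar\'e's polyhedron theorem \cite{Vinberg}, the reflections in the facets give a discrete, faithful representation of the right-angled Coxeter group with nerve $J$. The image lies in $G<\Delta_{d+1}$. It is convex cocompact because the polyhedron is finite-sided and right-angled, with no asymptotic walls \cite[Theorem~4.7]{DH}. This proves (3), which implies (2).

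Assume (2), and let $P$ be the polyhedron of the group. The simplices of the nerve are the sets of facets of $P$ with a common point in $\HH^{d+1}$ \cite{Vinberg}. In the Klein model, $P$ is the intersection of the open unit ball with a Euclidean convex polyhedron. The normal cones of the latter along the faces that meet the ball form a simplicial fan in $\RR^{d+1}$, isomorphic to the cone over the nerve. Passing to links of the origin gives a PL embedding of the nerve in $\Sp^d$.
\end{proof}

\section{Proof of Theorem~\ref{thm:allp}}\label{sec:allp}

The band $M_p$ embeds piecewise linearly in a solid torus in $\Sp^3$: join the core of the solid torus radially to a simple closed curve on its boundary that winds $p$ times longitudinally. Coning this curve to a pole of $\Sp^4$ embeds $X_p$ in $\Sp^4$. The suspension of $X_p$ then embeds in $\Sp^5$. Theorem~\ref{thm:main} now provides the groups.

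The properties of the limit sets follow by the method of \cite{BM,Dran97}; we give the argument so as not to depend on any identification with $\Pi_p$. Let $W$ be one of the groups, $L$ its nerve, $k=\dim L\in\{2,3\}$, and $\Lambda\cong\partial W$ its limit set. The space $|L|$ is a $(k-1)$-sphere with a $k$-cell attached by a map of degree $p$, so $H^k(L;\ZZ)=\ZZ/p$. A proper subcomplex $L'$ misses a small open ball in the $k$-cell. The complement of this ball is $k$-dimensional and deformation retracts to the $(k-1)$-sphere. Hence
\begin{equation}\label{eq:proper}
 H^k(L';\ZZ)=0\qquad\text{for every proper subcomplex }L'\subset L .
\end{equation}

By Bestvina--Mess \cite{BM} and Davis \cite{Davis}, for $i\geq1$,
\[
 \check H^i(\Lambda;\ZZ)\cong H^{i+1}(W;\ZZ W)\cong\bigoplus_{w\in W}H^i\bigl(L[V(L)\sm\sigma_w];\ZZ\bigr),
\]
where $\sigma_w$ is the set of generators $s$ for which $ws$ is shorter than $w$. This set is empty only for $w=1$. By \eqref{eq:proper}, $\check H^k(\Lambda;\ZZ)=\ZZ/p$, and the higher groups vanish. Thus $\check H^k(\Lambda;F)=F/pF$ for every field $F$. Moreover, $\dim_R\Lambda$ is the top degree in which $\check H^*(\Lambda;R)$ is nonzero, and $\dim\Lambda=\dim_\ZZ\Lambda$ \cite[Corollary~1.4]{BM}. So $\dim\Lambda=k$, and $\dim_F\Lambda=k$ exactly when $p=0$ in $F$. Also $\dim_F\Lambda\geq1$, as for every compactum of positive dimension.

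By Alexander duality, the group $\check H^k$ of a compact subset of $\Sp^{k+1}$ is torsion-free. So $\Lambda$ does not embed in $\Sp^{k+1}$.

Suppose that $W$ splits over a finite or two-ended subgroup. By \cite{MiT}, $L$ is then the union of two proper subcomplexes whose intersection is a simplex, possibly empty, or the join of such a simplex with two points. Mayer--Vietoris and \eqref{eq:proper} give $H^k(L;\ZZ)=0$, a contradiction. Since $\dim\Lambda\geq2$, the group is not Fuchsian either. Hence $\Lambda$ is connected and has no local cut points \cite{Bow98}.

Finally, let $p$ and $q$ be coprime, and let $\Gamma$ be the product of torsion-free finite-index subgroups of the corresponding groups in $\Delta_5$. By the K\"unneth formula, $H^6(\Gamma;\ZZ\Gamma)=\ZZ/p\otimes\ZZ/q=0$, so $\operatorname{cd}\Gamma\leq5$. The join $\Lambda_p*\Lambda_q$ is a CAT(0) boundary of $\Gamma$, and therefore has dimension $\operatorname{cd}\Gamma-1\leq4$ \cite{Bestvina}. It contains $\Lambda_p\times\Lambda_q\times[0,1]$, so $\dim(\Lambda_p\times\Lambda_q)\leq3$. Equality holds because $\Lambda_q$ is locally connected \cite{BM} and so contains an arc.\qed

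\section{Proof of Theorem~\ref{thm:notboundary}}\label{sec:not}

The cores in $\Pi_p$ separate it locally into $p$ sheets, which are permuted cyclically as one travels around the core. We show that the cores can be recognized topologically, and that this monodromy is incompatible with the dynamics at a conical limit point.

Fix $p\geq3$, and let $\pi_n\colon\Pi_p\to Y_n$ be the projections. They are closed surjections with connected fibers, so preimages of connected sets are connected. The non-manifold points of $Y_n$ form finitely many disjoint circles, the cores created so far. Each point of such a circle has arbitrarily small \emph{book} neighborhoods, homeomorphic to the product of $\RR$ with the open cone on $p$ points. The circle cuts a book into $p$ \emph{pages}.

Because $p\geq3$, these circles lie in the one-skeleton of every triangulation, so all later bonding maps are one-to-one over them. They therefore lift to disjoint circles in $\Pi_p$, which we call \emph{singular}. A circle created in $Y_{n+1}$ maps to a point of $Y_n$. Hence, for any metric on $\Pi_p$, only finitely many singular circles have diameter greater than a given positive number. If $\pi_n(x)$ is a non-manifold point, then $\pi_n^{-1}(\pi_n(x))=\{x\}$, so the preimages of books about $\pi_n(x)$ form a neighborhood basis at $x$.

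\begin{lemma}\label{lem:singular}
Every homeomorphism of $\Pi_p$ permutes the singular circles.
\end{lemma}

\begin{proof}
We use \v Cech cohomology with coefficients in $F=\ZZ/\ell$, where $\ell$ is a prime dividing $p$. Collapsing the core of $M_p$ induces an isomorphism $H^2(\mathbb D^2,\partial\mathbb D^2)\to H^2(M_p,\partial M_p)$. Let $U\subset Y_n$ be open, and choose small disjoint disks in $U$ about the barycenters that it contains. The exact sequence of compactly supported cohomology for these open disks and their complement, together with the five lemma, shows that $Y_{n+1}\to Y_n$ induces an isomorphism on $H^2_c$ over $U$. By iteration and continuity,
\[
 H^2_c(\pi_n^{-1}U)\cong H^2_c(U),
\]
naturally with respect to inclusions of open sets.

If $x$ lies on no singular circle, then every $\pi_n(x)$ is a manifold point. The preimages of open disks about these points form a basis of open neighborhoods $O$ of $x$ with $H^2_c(O)\cong F$.

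Suppose instead that $\pi_n(x)$ is a non-manifold point, and let $U$ be a book about it. Then $H^2_c(U)\cong F^{p-1}$, and the inclusion of a smaller concentric book $U'$ induces an isomorphism. Every open neighborhood $O\subset\pi_n^{-1}U$ of $x$ contains some $\pi_n^{-1}U'$. The isomorphism factors through $H^2_c(O)$, which therefore has rank at least $p-1\geq2$.

So the union of the singular circles is invariant under homeomorphisms. By Sierpi\'nski's theorem, a continuum is not a countable disjoint union of two or more nonempty closed sets. The image of a singular circle thus lies in a single singular circle, and so equals it.
\end{proof}

Call $x\in\Pi_p$ \emph{conical} if there are homeomorphisms $g_i$ of $\Pi_p$ and points $a\neq b$ such that $g_ix\to a$ and $g_i\to b$ uniformly on compact subsets of $\Pi_p\sm\{x\}$.

\begin{lemma}\label{lem:conical}
No point of a singular circle is conical.
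\end{lemma}

\begin{proof}
Suppose that a point $x$ of a singular circle $C$ is conical, with $g_i,a,b$ as above. By Lemma~\ref{lem:singular}, the circles $g_iC$ are singular. Their diameters are bounded below because $a\neq b$. After passing to a subsequence, they all equal one singular circle $C'$.

Let $O$ be a neighborhood of $x$ that is the preimage of a book. Then $O\sm C$ is the disjoint union of $p$ open sets $O_1,\dots,O_p$, the preimages of the pages. Every neighborhood of a point of $O\cap C$ meets all of them.

Let $Y_m$ be the stage at which $C'$ is created, as the core of a copy of $M_p$. Choose $z\in C'\sm\{b\}$ and a book $U$ about $\pi_m(z)$ whose closure misses $\pi_m(b)$. In this copy of $M_p$, a circle $\lambda$ parallel to the boundary and sufficiently close to the core misses $\pi_m(b)$ and passes through all $p$ pages of $U$. Therefore
\[
 E=\pi_m^{-1}(\lambda\cup U)\sm C'
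\]
is connected, being the preimage of the union of $\lambda$ and the pages.

The compact set $\pi_m^{-1}(\lambda\cup\overline U)$ misses $b$, and $g_i\to b$ uniformly outside $O$. So for large $i$, the map $g_i^{-1}$ takes this set into $O$. Then $g_i^{-1}E$ is a connected subset of $O\sm C$, and lies in a single $O_j$. On the other hand, $g_i^{-1}(\pi_m^{-1}U)$ is a neighborhood of the point $g_i^{-1}z\in O\cap C$. It meets all of $O_1,\dots,O_p$, and its points outside $C$ belong to $g_i^{-1}E$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:notboundary}]
Every point of the boundary of a non-elementary hyperbolic group is a conical limit point \cite{Bow99}. So are all but countably many points of the limit set of a geometrically finite Kleinian group \cite{Bow93}. If $\Pi_p$ were such a boundary or limit set, some point of a singular circle would be conical, contrary to Lemma~\ref{lem:conical}.
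\end{proof}

\end{document}
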